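# Zero measure spectrum for aperiodic antitrees: a short proof without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Fang and Sukhtaiev proved that the Kirchhoff Laplacian on an equilateral antitree has spectrum of Lebesgue measure zero if its sphere numbers come from a minimal aperiodic subshift satisfying Boshernitzan's condition. We give a short, self-contained proof that uses no Lyapunov exponents, Kotani theory, uniformity of cocycles or inverse spectral theory. It also gives a stronger theorem: it suffices that the subshift has no periodic points and that its word complexity satisfies $\liminf p(n)/n<\infty$.

## 1. Introduction

Let $(s_n)_{n\ge0}$ be a bounded sequence of positive integers. Take disjoint sets $S_n$ of $s_n$ vertices, and join every vertex of $S_n$ to every vertex of $S_{n+1}$ by an edge of length one. The Kirchhoff Laplacian $\mathbb H$ on this metric graph acts as $u\mapsto-u''$. Its domain consists of the continuous functions in $\bigoplus_eH^2(e)$ whose outgoing derivatives sum to zero at each vertex. It is self-adjoint and nonnegative [BK, Theorem 1.4.19].

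A *subshift* is a closed shift-invariant set $\Omega\subset\mathcal J^{\mathbb Z}$ with $\mathcal J$ finite. Its *words* are the finite strings occurring in its points, and $p_\Omega(n)$ is the number of its words of length $n$. A minimal subshift satisfies *Boshernitzan's condition* if, for some ergodic probability measure $\nu$,
$$\limsup_{n\to\infty}\ n\min_{|w|=n}\nu(V_w)>0.\tag{B}$$
Here $w$ runs over the words of $\Omega$, and $V_w$ is the cylinder set of $w$.

**Theorem A** ([DFS, Theorem 2.1]). *Let $\Omega$ be a minimal aperiodic subshift over a finite set $\mathcal J\subset\mathbb N$ satisfying (B). If $\omega\in\Omega$ and $s_n=\omega_n$ for $n\ge0$, then $\sigma(\mathbb H)$ has Lebesgue measure zero.*

### Previous proofs

The proof in [DFS] starts from the decomposition of $\mathbb H$ due to Kostenko and Nicolussi [KN]. It identifies the spectrum of a whole-line operator with the zero set of the Lyapunov exponent, using Sch'nol-type theorems and the Damanik–Lenz theorem that (B) makes locally constant cocycles uniform [DL]. It then shows that this set is null, using Kotani theory and a local Borg–Marchenko theorem. The recent results of Band and Sofer on metric tiling graphs [BS] follow the same scheme and also assume (B).

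Another possible route is to pass to a discrete operator [C] and quote the zero measure theorem of Beckus and Pogorzelski for Jacobi matrices [BeP]. This only moves the work: their proof rests on [DL], on the theory of uniform cocycles, and on Remling's theorem [R].

### What is new

We replace this scheme by a direct estimate, which proves more.

**Theorem B.** *Let $\Omega$ be a subshift over a finite set $\mathcal J\subset\mathbb N$, without periodic points, such that*
$$\liminf_{n\to\infty}p_\Omega(n)/n<\infty.\tag{1}$$
*If $\omega\in\Omega$ and $s_n=\omega_n$ for all large $n$, then $\sigma(\mathbb H)$ has Lebesgue measure zero.*

*Theorem B implies Theorem A.* A minimal aperiodic subshift has no periodic points. Cylinders of distinct words of length $n$ are disjoint, so $p_\Omega(n)\min_{|w|=n}\nu(V_w)\le1$. Hence (B) implies (1). ∎

The extension is strict, and to my knowledge new. Condition (B) forces unique ergodicity [Bo], whereas Theorem B covers the natural codings of all minimal interval exchanges, including Keane's examples that are not uniquely ergodic [Ke].

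The idea is to cut the graph into long blocks of at most $K$ types, with $K$ independent of the length. At most energies, a long block transmits almost nothing and two adjacent blocks do not resonate. These are only $K+K^2$ conditions, so at most energies they all hold at once. Such energies lie outside the essential spectrum.

We use only textbook analysis. The deepest fact needed is that a function in the Hardy space of the disc has boundary values almost everywhere, and vanishes identically if they vanish on a set of positive measure [Ru, Chapter 17].

## 2. Scattering by a word

Let $\mathbb D$ be the open unit disc, $\mathbb T$ the unit circle, and $\lambda$ normalized Lebesgue measure on $\mathbb T$. Fix a finite alphabet $\mathcal A\subset(-1,1)$. For $\alpha\in\mathcal A$ put
$$M_\alpha(z)=\frac1{\sqrt{1-\alpha^2}}\begin{pmatrix}1&\alpha\\ z\alpha&z\end{pmatrix},\qquad \Phi_\alpha f=z\,\frac{\alpha+f}{1+\alpha f}.$$
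These are the classical Szegő and Schur recursions [S], which also describe waves in layered media [BrK]. For a nonempty word $w=w_1\cdots w_n$ write
$$\Phi_w=\Phi_{w_1}\circ\cdots\circ\Phi_{w_n},\qquad M_w=M_{w_1}\cdots M_{w_n}=\begin{pmatrix}P&Q\\R&*\end{pmatrix}.$$
Define the transmission coefficient and the two reflection coefficients of $w$ by
$$t_w=1/P,\qquad f_w=R/P=\Phi_w0,\qquad g_w=-Q/P.$$

Suppose $\binom ab=M_w\binom{a'}{b'}$. Then $|a|^2-|b|^2\ge|a'|^2-|b'|^2$ for $|z|\le1$, with equality on $\mathbb T$, as one checks for a single letter. Taking $(a',b')=(1,0)$ gives $|P|^2\ge1+|R|^2$, so the three coefficients are holomorphic near $\overline{\mathbb D}$. Taking $(a',b')=(g_w,1)$ gives $a=0$, and hence $|g_w|\le1$. Thus
$$|f_w|,|g_w|\le1\ \text{ on }\overline{\mathbb D},\qquad f_w(0)=0,\qquad |t_w|^2+|f_w|^2=1\ \text{ on }\mathbb T.\tag{2}$$
Since $\det M_w=z^{|w|}$, the relation $\binom ab=M_w\binom{a'}{b'}$ can be rewritten as
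$$a'=t_wa+g_wb',\qquad b=f_wa+z^{|w|}t_wb'.\tag{3}$$

**Lemma 1 (resonances are rare).** *For all nonempty words $v,w$ and all $\delta>0$,*
$$\lambda\{|1-g_vf_w|<\delta\}\le4\delta.$$

*Proof.* By (2), the function $\varphi=\delta+1-g_vf_w$ has real part at least $\delta$ on $\overline{\mathbb D}$. So $\operatorname{Re}(1/\varphi)=\operatorname{Re}\varphi/|\varphi|^2$ is positive and harmonic, with mean $1/(1+\delta)<1$ on $\mathbb T$. On the set in question $|\varphi|<2\delta$, so $\operatorname{Re}(1/\varphi)\ge1/(4\delta)$ there. Apply Markov's inequality. ∎

## 3. Long words transmit almost nothing

A *Schur function* is a holomorphic map $\mathbb D\to\overline{\mathbb D}$. Each $\Phi_\alpha$ maps Schur functions to Schur functions, and
$$\Phi_\alpha f-\Phi_\alpha g=\frac{z(1-\alpha^2)(f-g)}{(1+\alpha f)(1+\alpha g)}.$$
Hence, for any Schur functions $f,g$,
$$\Phi_wf-\Phi_wg\ \text{ vanishes at }0\text{ to order at least }|w|.\tag{4}$$
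By the Schwarz lemma this difference has modulus at most $2|z|^{|w|}$. So for each sequence $x=x_1x_2\cdots$ in $\mathcal A$, the limit $f_x=\lim_nf_{x_1\cdots x_n}$ exists locally uniformly and is a Schur function. It satisfies
$$f_x=\Phi_{x_1}f_{x_2x_3\cdots},\qquad f_x(0)=0,\qquad f_x'(0)=x_1.$$

The next lemma is a unit circle form of theorems of Kotani [Ko] and Remling [R]; compare [BRZ]. We prove it directly. The comparison with a constant in the hyperbolic metric is an idea of Breimesser and Pearson [BrP].

**Lemma 2.** *If $x$ is not eventually periodic, then $|f_x|=1$ almost everywhere on $\mathbb T$.*

*Proof.* Put $F_n=f_{x_{n+1}x_{n+2}\cdots}$ and $Y=\{z\in\mathbb T:|F_0(z)|<1\}$. We construct a nonzero Hardy function that vanishes almost everywhere on $Y$.

For each $m$ there are positions $n(m),n'(m)\ge m$ at which the same word of length $m$ ends, but which are followed by different letters. Otherwise each window of $m$ letters would determine the next window, and $x$ would be eventually periodic. The functions
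$$D_m=F_{n(m)}-F_{n'(m)}$$
are bounded by $2$, so a subsequence converges weakly in $L^2(\mathbb T)$ to a Hardy function $D$. The numbers $D_m'(0)=x_{n(m)+1}-x_{n'(m)+1}$ lie in a finite set not containing $0$. Therefore $D'(0)\ne0$.

Fix $\zeta\in\mathbb D$ and define Schur functions by
$$G_0=\zeta,\qquad G_n=\Phi_{-x_n}G_{n-1}.$$
The difference $E_m=G_{n(m)}-G_{n'(m)}$ is bounded by $2$, and by (4) it vanishes at $0$ to order at least $m$. So $E_m\to0$ weakly in $L^2(\mathbb T)$.

Conjugate the identity $F_{n-1}=\Phi_{x_n}F_n$ on $\mathbb T$ and solve for $\overline{F_n}$. This gives
$$z\overline{F_n}=\Phi_{-x_n}\big(z\overline{F_{n-1}}\big)\quad\text{a.e. on }\mathbb T,$$
which is the recursion satisfied by $G_n$. For fixed $z\in\mathbb T$, the map $\Phi_{-x_n}$ is an automorphism of $\mathbb D$. It preserves the hyperbolic distance $\rho$, which we normalize to dominate the Euclidean distance. Hence, almost everywhere on $Y$ and for all $n$,
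$$|z\overline{F_n}-G_n|\le \rho(z\overline{F_n},G_n)=\rho(z\overline{F_0},\zeta).$$
Applying this at $n(m)$ and $n'(m)$ gives
$$|z\overline{D_m}-E_m|\le2\rho(z\overline{F_0},\zeta)\quad\text{a.e. on }Y.$$
A pointwise bound defines a closed convex subset of $L^2(\mathbb T)$, so it passes to weak limits. Thus $|D|\le2\rho(z\overline{F_0},\zeta)$ almost everywhere on $Y$.

The function $D$ does not depend on $\zeta$. Letting $\zeta$ range over a countable dense subset of $\mathbb D$, we get $D=0$ almost everywhere on $Y$. Since $D\not\equiv0$, it follows that $\lambda(Y)=0$. ∎

**Lemma 3.** *Let $X\subset\mathcal A^{\mathbb Z}$ be a subshift without periodic points. Then*
$$\varepsilon(L):=\sup\Big\{\int_{\mathbb T}|t_w|^2\,d\lambda:\ w\text{ a word of }X,\ |w|\ge L\Big\}\to0\quad\text{as }L\to\infty.$$

*Proof.* For $x\in X$, the sequence $x_1x_2\cdots$ is not eventually periodic, since otherwise a limit of shifts of $x$ would be a periodic point. Write $f_{x_1x_2\cdots}=\sum_jc_j(x)z^j$ and put
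$$\psi_L(x)=1-\sum_{j<L}|c_j(x)|^2.$$
By (4), $\psi_L$ depends only on $x_1,\dots,x_L$, so it is continuous. By Lemma 2 and Parseval's identity, $\psi_L$ decreases to $0$ pointwise. By Dini's theorem the convergence is uniform on $X$.

If $w=x_1\cdots x_n$ with $n\ge L$, then the first $L$ Taylor coefficients of $f_w$ are $c_0(x),\dots,c_{L-1}(x)$. So (2) gives
$$\int|t_w|^2\,d\lambda=1-\int|f_w|^2\,d\lambda\le\psi_L(x).\qquad∎$$

## 4. Cutting into few long blocks

The following is a weak form of the fact that low complexity implies finite rank [F], [DDMP]. It is the only place where the complexity assumption is used.

**Lemma 4.** *Let $X\subset\mathcal A^{\mathbb Z}$ be a subshift without periodic points and with $\liminf p_X(n)/n<\infty$. There is a constant $K$ with the following property. For every $x\in X$ and every $L$ there are integers $0\le n_0<n_1<\cdots$ such that the blocks $x_{n_{j-1}+1}\cdots x_{n_j}$ have length at least $L$, and at most $K$ of them are distinct.*

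*Proof.* There is an integer $N\ge1$ with $p_X(m+1)-p_X(m)\le N$ for infinitely many $m$, since otherwise $p_X(n)/n\to\infty$. Choose such an $m$ so large that distinct occurrences in $x$ of any word of length $m$ are at distance at least $L$. If this were impossible, $X$ would have arbitrarily long words with some fixed period less than $L$, and hence a periodic point.

Call a word of length $m$ *special* if it can be followed in $X$ by two different letters. There are at most $p_X(m+1)-p_X(m)\le N$ special words. Mark each position $n\ge0$ of $x$ at which a special word ends. At an unmarked position the last $m$ letters determine the next letter. Since $x$ is not eventually periodic, there are infinitely many marks.

Cut at every $N$-th mark. Among $N+1$ consecutive marks, two carry the same special word, so each block has length at least $L$. A block can be reconstructed letter by letter from the special word preceding it and the $N$ letters in it that follow marks. So $K=N|\mathcal A|^N$ works. ∎

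## 5. Energies outside the essential spectrum

We return to the graph and put
$$\alpha_n=\frac{s_{n-1}-s_{n+1}}{s_{n-1}+s_{n+1}}\in(-1,1),\qquad n\ge1.\tag{5}$$
The next lemma is a scattering form of the familiar cone condition for products of hyperbolic matrices.

**Lemma 5.** *Let $0\le n_0<n_1<\cdots$ be integers with bounded gaps. Let $k>0$ with $\sin2k\ne0$. Let $t_j,f_j,g_j$ be the coefficients of the word $\alpha_{n_{j-1}+1}\cdots\alpha_{n_j}$, evaluated at $z=e^{2ik}$. Suppose that for some $\delta\in(0,1)$,*
$$|t_j|\le\delta/4\quad\text{and}\quad|1-g_jf_{j+1}|\ge\delta\qquad\text{for all }j\ge1.\tag{6}$$
*Then $k^2\notin\sigma_{\rm ess}(\mathbb H)$.*

*Proof.* Let $u\in\operatorname{dom}\mathbb H$ and $h=(\mathbb H-k^2)u$. We show that $\|u\|\le C\|h\|$ whenever $u$ satisfies one linear condition. Constants $C$ are independent of $u$.

For families indexed by integers, vertices or edges, write $\xi\approx\eta$ if $\|\xi-\eta\|_{\ell^2}\le C\|h\|$. This relation is preserved under multiplication by bounded coefficients and under sums over boundedly many neighbouring indices.

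*Step 1: the averages of $u$ obey the recursion of Section 2.* Parametrize the edges from $S_n$ to $S_{n+1}$ by $[0,1]$, and let $U_n:[0,1]\to\mathbb C$ be the average of $u$ over these $s_ns_{n+1}$ edges. Then $U_n(0)$ is the mean of $u$ on $S_n$. For $n\ge1$, continuity and the Kirchhoff conditions summed over $S_n$ give
$$U_{n-1}(1)=U_n(0),\qquad U_{n-1}'(1)=q_nU_n'(0),\qquad\text{where } q_n=s_{n+1}/s_{n-1}.$$
Put $U_n^\pm=U_n\pm U_n'/(ik)$. Since $\alpha_n=(1-q_n)/(1+q_n)$, these conditions read
$$U_{n-1}^\pm(1)=\frac{1+q_n}2\big(U_n^\pm(0)+\alpha_nU_n^\mp(0)\big),\qquad\text{and}\qquad \frac{1+q_n}2=\sqrt{\frac{q_n}{1-\alpha_n^2}}.$$
If $h_n$ is the corresponding average of $h$, then $(U_n^\pm)'=\pm ikU_n^\pm\mp h_n/(ik)$. Hence $U_n^\pm(1)\approx e^{\pm ik}U_n^\pm(0)$. It follows that the amplitudes
$$(a_n,b_n)=\sqrt{s_ns_{n+1}}\;e^{-ikn}\big(U_n^+(0),U_n^-(0)\big)$$
satisfy
$$\binom{a_{n-1}}{b_{n-1}}\approx M_{\alpha_n}(z)\binom{a_n}{b_n},\qquad n\ge1.\tag{7}$$
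They are square summable because $u\in\bigoplus_eH^2(e)$. From now on we impose the linear condition $a_{n_0}=0$.

*Step 2: the averages are small.* Put $A_j=a_{n_j}$, $B_j=b_{n_j}$ and $\tilde t_j=z^{n_j-n_{j-1}}t_j$. The blocks have bounded length, so we may iterate (7) across each block and rearrange as in (3):
$$A_j\approx t_jA_{j-1}+g_jB_j,\qquad B_j\approx f_{j+1}A_j+\tilde t_{j+1}B_{j+1}.$$
Since $A_0=0$, this holds for all $j\ge0$ if we set $t_0=g_0=A_{-1}=0$. Substituting each relation into the other gives
$$\begin{aligned}(1-g_jf_{j+1})A_j&\approx t_jA_{j-1}+g_j\tilde t_{j+1}B_{j+1},\\ (1-g_jf_{j+1})B_j&\approx f_{j+1}t_jA_{j-1}+\tilde t_{j+1}B_{j+1}.\end{aligned}$$
Take $\ell^2$ norms and add. By (2) and (6),
$$\delta\big(\|A\|+\|B\|\big)\le\frac\delta2\big(\|A\|+\|B\|\big)+C\|h\|.$$
So $A_j\approx0$ and $B_j\approx0$. Iterating (7) downward from each $n_j$ gives $a_n\approx0$ and $b_n\approx0$ on $n\ge0$. Hence $U_n(0)\approx0$.

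*Step 3: $u$ is small.* On an edge $e$ parametrized from its endpoint $v$, variation of constants gives
$$u_e(r)=u(v)\cos kr+u_e'(0)\frac{\sin kr}k-\int_0^r\frac{\sin k(r-y)}k\,h_e(y)\,dy.\tag{8}$$
Set $r=1$ and sum over the edges at $v\in S_n$. The derivative terms cancel by the Kirchhoff condition, so
$$\deg(v)\,u(v)\cos k\approx\sum_{v'\sim v}u(v')=s_{n-1}U_{n-1}(0)+s_{n+1}U_{n+1}(0)\approx0,$$
where the term with index $n-1$ is absent if $n=0$. Since $\cos k\ne0$, we get $u(v)\approx0$. Since $\sin k\ne0$, formula (8) at $r=1$ now gives $u_e'(0)\approx0$. Using (8) for all $r$, we obtain $\|u\|\le C\|h\|$.

Thus the spectral subspace of $\mathbb H$ for the interval $|E-k^2|<1/(2C)$ contains no nonzero $u$ with $a_{n_0}=0$. Its dimension is therefore at most one, and $k^2\notin\sigma_{\rm ess}(\mathbb H)$. ∎

## 6. Proof of Theorem B

Applied to two-sided sequences, formula (5) maps $\Omega$ onto a subshift $X$ over a finite alphabet $\mathcal A\subset(-1,1)$. We have $p_X(n)\le p_\Omega(n+2)$, so $\liminf p_X(n)/n<\infty$.

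The subshift $X$ has no periodic points. Indeed, suppose that the image of some $y\in\Omega$ has period $d$. Then $y_{n+2}/y_n$ has period $d$ in $n$, and hence so does $y_{n+2d}/y_n$. Consequently
$$y_{n+2dj}=y_n\,(y_{n+2d}/y_n)^j\qquad\text{for all }j\ge0.$$
Since $\mathcal J$ is finite, $y_{n+2d}=y_n$ for all $n$, contrary to the assumption on $\Omega$.

So Lemmas 3 and 4 apply to $X$. Fix $\delta\in(0,1)$ and $L\ge1$. The sequence $(\alpha_n)$ eventually agrees with a point of $X$. By Lemma 4, a tail of it is a concatenation of words from a set $W$ of at most $K$ words of $X$, each of length at least $L$. Here $K$ does not depend on $L$ or $\delta$. By Lemma 5, the set
$$Z=\{e^{2ik}:\ k>0,\ \sin2k\ne0,\ k^2\in\sigma_{\rm ess}(\mathbb H)\}$$
is contained in
$$\bigcup_{w\in W}\{|t_w|>\delta/4\}\ \cup\bigcup_{v,w\in W}\{|1-g_vf_w|<\delta\}.$$
Chebyshev's inequality and Lemma 1 give
$$\lambda(Z)\le\frac{16K\,\varepsilon(L)}{\delta^2}+4K^2\delta.$$
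Let $L\to\infty$, using Lemma 3, and then let $\delta\to0$. We obtain $\lambda(Z)=0$.

The map $E\mapsto e^{2i\sqrt E}$ is a local diffeomorphism from $(0,\infty)$ to $\mathbb T$, and only countably many $k$ have $\sin2k=0$. Since $\mathbb H\ge0$, it follows that $\sigma_{\rm ess}(\mathbb H)$ has Lebesgue measure zero. The rest of the spectrum is countable. This proves Theorem B, and with it Theorem A. ∎
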